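\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\fam}{\mathcal{F}}
\newcommand{\GF}{\textup{GF}}
\newcommand{\PG}{\textup{PG}}
\newcommand{\PGL}{\textup{PGL}}

\title{A sorting construction of Perfect Sequence Covering Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A PSCA$(v,t,\lambda)$ is a multiset of orderings of $v$ symbols in which each
sequence of $t$ distinct symbols occurs as a subsequence exactly $\lambda$ times.
Gentle used projectivities of finite projective spaces to show that the least
possible $\lambda$ is smaller than $(2v)^{(t-1)^2}/(t!(2v-1))$ whenever
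$v\ge t\ge4$. We prove this bound by sorting the symbols according to the values
of $t-2$ polynomials. The construction is explicit, uses no groups or projective
geometry, and is verified by interpolation and a parity argument. A variant with
two polynomials gives $\lambda=O(v^{2t})$ for fixed $t$. We also give a short proof
of Gentle's theorem on the 4-sequences covered by $\PGL(3,q)$.
\end{abstract}

\section{Introduction}\label{s:intro}

Write $[v]=\{0,\dots,v-1\}$ and call its elements \emph{symbols}. We regard a
permutation $\pi$ in the symmetric group $\sym_v$ as the list
$\pi(0),\dots,\pi(v-1)$. For $t\le v$, the sequences $s=(s_1,\dots,s_t)$ of distinct
symbols form a set $\sym_{v,t}$, and $\pi$ \emph{covers} $s$ when $s$ is a subsequence
of its list. A \emph{perfect sequence covering array} PSCA$(v,t,\lambda)$ is a
multiset of permutations that covers each member of $\sym_{v,t}$ exactly $\lambda$
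times. Counting the arrangements of one set of $t$ symbols shows that it has
$t!\lambda$ members. The least positive $\lambda$ for which such an array exists is
denoted by $g(v,t)$.

Yuster \cite{Yus20} asked whether $g(v,t)$ is bounded by a polynomial in $v$ for
each fixed $t$. Our main purpose is to give an elementary proof of the following
bound, which Gentle \cite{Gen23} obtained by an explicit construction.

\begin{theorem}[Gentle]\label{t:main}
If $v\ge t\ge4$, then
\begin{equation*}
g(v,t)<\frac{(2v)^{(t-1)^2}}{t!(2v-1)}.
\end{equation*}
\end{theorem}

Other polynomial bounds are known, and they are stronger when $t$ is large. The
probabilistic work of Kuperberg, Lovett and Peled \cite{KLP17} gives
$g(v,t)\le(cv)^{ct}$ for an absolute constant $c$. Iurlano \cite{Iur23} observed
that PSCAs are equivalent to \emph{$t$-rankwise independent} families of
permutations. Such families were constructed with size $v^{O(t^2/\log t)}$ by Itoh,
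Takei and Tarui \cite{ITT00}, and with size $v^{O(t)}$ by Harvey and Sahami
\cite{HS24}. Both constructions sort the symbols by $t$-wise independent keys, and
their main work lies in dealing with symbols whose keys are equal. Gentle's argument
has no such ties, and is short once its geometric ingredients are granted. It places
the symbols on an arc of $\PG(t-2,q)$, lets $\PGL(t-1,q)$ act, and applies the
Fundamental Theorem of Projective Geometry and the Orbit-Stabiliser Theorem.

We take the idea of sorting by polynomial values from \cite{ITT00}. As in
\cite{Gen23}, the images of $t$ symbols will range over a set that does not depend
on the symbols. The new step is to use $t-2$ polynomials of degree less than $t$ that
are linearly independent modulo constants. Among any $t$ symbols there is then at most
one tied pair, so it is enough to break ties by increasing or by decreasing order.
We need neither the geometric results used in \cite{Gen23} nor an auxiliary
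construction for the ties, and the proof quotes no result from the literature.

Sorting also gives a better exponent for $t\ge5$, at the price of a larger constant.

\begin{theorem}\label{t:two}
For $v\ge t\ge2$ and any prime power $q\ge v$, there is an explicit
$\textup{PSCA}(v,t,\lambda)$ with $t!\lambda=(2t(t-1))!\,q^{2t}$. In particular,
$g(v,t)=O(v^{2t})$ for fixed $t$.
\end{theorem}

Here we follow the strategy of Harvey and Sahami \cite{HS24}, which is to make
$t$-wise independent keys nearly injective and then break the remaining ties in every
way. Our contribution is that two polynomials of consecutive degrees are
automatically nearly injective.

Gentle's paper has a second theorem, whose proof takes several pages of summations.
We replace these by a double count and an involution.

\begin{theorem}[Gentle]\label{t:plane}
For a prime power $q$, put $r=q^2+q+1$. The group $\PGL(3,q)$ has a permutation
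representation $\Psi\le\sym_r$ that covers more than $(1-1/q)|\sym_{r,4}|$ members of
$\sym_{r,4}$ exactly $|\Psi|/24$ times each.
\end{theorem}

Section~\ref{s:prelim} fixes our conventions, and Section~\ref{s:sort} contains the
proof of Theorem~\ref{t:main}. Theorems~\ref{t:two} and~\ref{t:plane} play no part in
that proof and are treated in Sections~\ref{s:two} and~\ref{s:plane}.

\section{Preliminaries}\label{s:prelim}

Given a prime power $q\ge v$, we identify the symbols with distinct elements of
$\GF(q)$, while continuing to compare them as integers. Let $P$ be the vector space
of polynomials over $\GF(q)$ of degree less than $t$. For each $s\in\sym_{v,t}$, the
linear map
\begin{equation}\label{e:interp}
P\to\GF(q)^t,\qquad f\mapsto(f(s_1),\dots,f(s_t))
\end{equation}
is a bijection. Indeed, both spaces have dimension $t$, and a non-zero member of $P$
has fewer than $t$ roots.

Suppose that every symbol is assigned a \emph{key} in a linearly ordered set. To
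\emph{sort} the symbols is to list them so that their keys are non-decreasing. Symbols
with a common key are \emph{tied}, and their order must be specified separately.

\section{Sorting by independent polynomials}\label{s:sort}

This section establishes Theorem~\ref{t:main}. Let $v\ge t\ge4$ and let $q$ be the
power of 2 with $v\le q<2v$. Using a basis over $\GF(2)$, write the vectors of
$\GF(q)^{t-2}$ as binary strings. These have more than $t-2$ bits, since $q>2$. Order
them lexicographically, and call a string \emph{even} or \emph{odd} according to its
number of ones.

Let $\fam$ be the set of all $F=(f_1,\dots,f_{t-2})\in P^{t-2}$ for which
$1,f_1,\dots,f_{t-2}$ are linearly independent over $\GF(q)$. For $F\in\fam$, define
$\pi_F\in\sym_v$ by the following rule.
\begin{quote}
Sort the symbols $x$ by the keys $F(x)$. List symbols that share an even key in
increasing order, and symbols that share an odd key in decreasing order.
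\end{quote}

Call a $(t-2)\times t$ matrix over $\GF(q)$ \emph{good} if adjoining a row of ones
gives a matrix of rank $t-1$. The columns $y_1,\dots,y_t$ of a good matrix must take
at least $t-1$ distinct values. So if $y_1\le\dots\le y_t$, then at most one of these
inequalities is an equality. Among the good matrices with $y_1\le\dots\le y_t$, let
$A$ be the set of those with no equality and let $B_j$ be the set of those with
$y_j=y_{j+1}$.

\begin{lemma}\label{l:half}
For $1\le j<t$, the column $y_j$ is even in exactly half of the matrices in $B_j$.
\end{lemma}

\begin{proof}
Take a matrix in $B_j$. For each of its $t-2$ strict inequalities $y_i<y_{i+1}$, mark
the first position at which $y_i$ and $y_{i+1}$ differ. Some position is unmarked.
Flip the bit in the first such position in every column. This adds a multiple of the
row of ones to each row, so the matrix remains good. It changes neither a marked bit
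nor the positions at which two columns differ, so the new matrix lies in $B_j$ and has
the same marks. We have defined an involution of $B_j$ that changes the parity of
$y_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $s\in\sym_{v,t}$. The linear bijection \eqref{e:interp} sends $1$ to the row of
ones. Hence $F\mapsto(F(s_1),\dots,F(s_t))$ is a bijection from $\fam$ to the set of
good matrices. The permutation $\pi_F$ covers $s$ precisely when this matrix lies in
$A$, or lies in some $B_j$ and $y_j$ has the appropriate parity: even if
$s_j<s_{j+1}$, and odd otherwise. By Lemma~\ref{l:half}, the number of such $F$ is
\begin{equation*}
\lambda=|A|+\tfrac12\bigl(|B_1|+\dots+|B_{t-1}|\bigr),
\end{equation*}
which does not depend on $s$. Thus the multiset $\{\pi_F:F\in\fam\}$ is a
PSCA$(v,t,\lambda)$. It is non-empty because $(x,x^2,\dots,x^{t-2})\in\fam$, and
therefore
\begin{equation*}
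t!\,g(v,t)\le|\fam|\le|P|^{t-2}=q^{t(t-2)}<(2v)^{t(t-2)}<\frac{(2v)^{(t-1)^2}}{2v-1}.
\qedhere
\end{equation*}
\end{proof}

The division into even and odd strings is the classical one of Prouhet \cite{Pro51},
and it serves only to save a factor of 2. We could instead take two permutations for
each $F$, one listing tied symbols in increasing order and the other in decreasing
order. This gives $g(v,t)=O(v^{t(t-2)})$ without Lemma~\ref{l:half}.

\section{Sorting by two polynomials}\label{s:two}

We turn to Theorem~\ref{t:two}. Let $q\ge v$ be any prime power, fix a linear order on
$\GF(q)^2$, and put $m=2t(t-1)$.

\begin{lemma}\label{l:few}
Let $f$ and $h$ be polynomials over $\GF(q)$ of degrees $t$ and $t+1$. If each symbol
$x$ is given the key $(f(x),h(x))$, then at most $m$ symbols are involved in ties.
\end{lemma}

\begin{proof}
An integer $n\ge t(t-1)$ can be written as $at+b$ with $0\le b\le t-1\le a$, and then
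$f^{a-b}h^b$ has degree $n$. Take this product for each $n$ with $t(t-1)\le n<v$. The
products have distinct degrees less than $v$, so they are linearly independent as
functions on the $v$ symbols. The value of each at a symbol depends only on its key.
Hence the number $c$ of distinct keys is at least $v-t(t-1)$. A key shared by $k\ge2$
symbols contributes $k-1\ge k/2$ to $v-c$, so at most $2(v-c)\le m$ symbols are
involved in ties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
For each $f\in x^t+P$, $h\in x^{t+1}+P$ and $\sigma\in\sym_m$, sort the symbols by the
keys $(f(x),h(x))$. To break ties, number all symbols involved in ties $0,1,\dots$ from
smallest to largest, and list symbols with a common key in the order in which their
numbers appear in $\sigma$. Lemma~\ref{l:few} ensures that these numbers lie in $[m]$.
We obtain a multiset of $m!\,q^{2t}$ permutations.

Fix $s\in\sym_{v,t}$. By \eqref{e:interp}, each sequence $(y_1,\dots,y_t)$ in
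$\GF(q)^2$ is the sequence of keys of $s$ for exactly one pair $(f,h)$. Unless
$y_1\le\dots\le y_t$, no choice of $\sigma$ leads to $s$ being covered. Otherwise, let
$k_1,\dots,k_\ell$ be the multiplicities of the repeated keys in this sequence. Then
$s$ is covered precisely when $\sigma$ puts certain disjoint sets of sizes
$k_1,\dots,k_\ell$ in prescribed orders, which happens for $m!/(k_1!\cdots k_\ell!)$
choices of $\sigma$. Summing over $(y_1,\dots,y_t)$ gives a total that does not depend
on $s$. The asymptotic bound follows by choosing $q<2v$.
\end{proof}

\section{Almost perfect coverings from planes}\label{s:plane}

It remains to prove Theorem~\ref{t:plane}. Singer \cite{Sin38} showed that the points
of $\PG(2,q)$ can be labelled by $[r]$ so that $x\mapsto x+1\pmod r$ takes lines to
lines. Following Gentle, we let $\Psi$ be the representation of $\PGL(3,q)$ given by
such a labelling, and count increasing sequences in its orbits. Only the proof of the
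next lemma differs substantially from \cite{Gen23}.

Call a set of four points \emph{mixed} if it consists of three collinear points and a
point off their line, its \emph{apex}. Let $m_i$ be the number of mixed sets whose apex
is their $i$th smallest point.

\begin{lemma}\label{l:apex}
We have $m_1=m_2=m_3=m_4$.
\end{lemma}

\begin{proof}
For $j\in\{1,2,3\}$, count the ways to choose a mixed set and delete a point other than
the apex so that the apex becomes the $j$th smallest point. Each non-collinear triple
is obtained in $q-1$ ways, since the deleted point can be any further point on the line
opposite its $j$th smallest point. The three counts are therefore equal, which says that
\begin{equation}\label{e:double}
3m_1+m_2=2m_2+2m_3=m_3+3m_4.
\end{equation}

A collinear triple $a<b<c$ has $a$ points below it and $r-1-c$ points above it.
Translating the triple by $r-1-c-a$ interchanges these two numbers and defines an
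involution of the collinear triples. So the two numbers have the same sum over all such
triples. These sums are $m_1+C$ and $m_4+C$, where $C$ is the number of sets of four
collinear points. Hence $m_1=m_4$, and the remaining equalities follow from
\eqref{e:double}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
Let $s\in\sym_{r,4}$. As $\pi$ runs through $\Psi$, the sequence $\pi^{-1}s$ runs
uniformly through the orbit of $s$. So the proportion of $\Psi$ that covers $s$ equals
the proportion of increasing sequences in that orbit.

If no three points of $s$ are collinear, then for a suitable basis of $\GF(q)^3$ they
are spanned, in order, by $e_1$, $e_2$, $e_3$ and $e_1+e_2+e_3$. Any basis can be mapped
linearly to any other, so these sequences form one orbit. It is closed under
reordering, and the proportion is $1/24$.

If the points of $s$ form a mixed set with apex $s_i$, then for a suitable basis the
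apex is spanned by $e_3$ and the other points, in order, by $e_1$, $e_2$ and $e_1+e_2$.
Thus for each $i$ these sequences form one orbit. It has $6(m_1+m_2+m_3+m_4)$ members,
of which $m_i$ are increasing. By Lemma~\ref{l:apex}, the proportion is again $1/24$.

Only sequences of four collinear points remain. Since $r-3\ge q^2$, their proportion in
$\sym_{r,4}$ is
\begin{equation*}
\frac{(q-1)(q-2)}{(r-2)(r-3)}<\frac1{q^2}<\frac1q.\qedhere
\end{equation*}
\end{proof}

\end{document}
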